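# A short proof of the time-uniform log-Sobolev inequality for diffusions that contract at large distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché, Ren and Wang proved that, at high temperature, the marginals of a time-inhomogeneous diffusion that contracts outside a ball satisfy a log-Sobolev inequality uniformly in time. We prove this with one maximum principle and Grönwall's lemma. The proof works at every temperature, needs fewer hypotheses on the drift, and gives an explicit dimension-free constant. The same maximum principle also proves their companion perturbation theorem.

## 1. Introduction

Let $m_t$ be the law at time $t$ of the diffusion
$$dX_t=b_t(X_t)\,dt+\sqrt2\,\sigma\,dB_t$$
on $\mathbb R^d$, and let $P_{s,t}$ be its transition operators. All coefficients in this paper are Borel and locally bounded in $(t,x)$.

As in [MRW], let $C(\mu)$ be the best constant in the log-Sobolev inequality (LSI)
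$$\operatorname{Ent}_\mu(f^2)\le C(\mu)\,\mu(|\nabla f|^2),\qquad f\in C^1_c(\mathbb R^d),$$
where $\operatorname{Ent}_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$.

### The theorem to be proved

**Theorem A** (Monmarché–Ren–Wang [MRW, Theorem 1.3]). *Let $\rho,L,R,K>0$ and $R_*=R(2+2L/\rho)^{1/d}$. Suppose that $C(m_0)<\infty$ and that, for all $t$,*
$$(b_t(x)-b_t(y))\cdot(x-y)\le\begin{cases}-\rho|x-y|^2&\text{if }|x|\ge R,\\ L|x-y|^2&\text{for all }x,y,\end{cases}\tag{1}$$
*and $-x\cdot b_t(x)\le K$ for $|x|\le R_*$. Put*
$$\sigma_0^2=2(2L+\rho)\,\frac{(L+\rho/4)R_*^2+K}{\rho d}.$$

1. *If $\sigma\ge\sigma_0$, then $\sup_t C(m_t)<\infty$.*
2. *There is $C_*=C_*(L,R,d,\rho)$ such that, if $\sigma\ge\sigma_0$, then $C(m_t)\le\sigma^2C_*$ for all large $t$.*
3. *For each $\varepsilon>0$ there is $\sigma_0'=\sigma_0'(L,R,d,\rho,\varepsilon)$ such that, if $\sigma\ge\sigma_0'$, then $C(m_t)\le\sigma^2(2/\rho+\varepsilon)$ for all large $t$.*

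Part 3 is printed in [MRW] with $1/\rho$, which the authors identify as the Gaussian value. In this normalization the Gaussian value is $2/\rho$. Indeed, $b_t(x)=-\rho x$ and $m_t\equiv N(0,\sigma^2\rho^{-1}I)$ satisfy the hypotheses and have $C(m_t)=2\sigma^2/\rho$. So the factor 2 must be restored, and part 3 is then optimal.

### Previous proofs and results

For globally contracting drifts, the uniform LSI is Malrieu's Bakry–Émery estimate [Ma]. The only proof of Theorem A that I know is the original one. It combines:

- the high-temperature $W_2$-contraction theorem of [M1], which gives a Poincaré inequality;
- a uniform Gaussian moment bound;
- Wang's Harnack inequality and a hyperboundedness estimate;
- a local LSI, which with the two preceding items gives a defective LSI;
- the tightening of a defective LSI by a Poincaré inequality.

The temperature restriction comes from the first item, and [MRW] discusses the obstacles to removing it. Sharper criteria for $W_2$-contraction appear in [M2], but they do not cover all temperatures. For *invariant measures of time-homogeneous* diffusions, an LSI is known at every temperature through hyperboundedness and abstract tightening arguments [W, HKR]. The general bound for time marginals in [HKR, Theorem 2.1] grows exponentially in $t$.

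### What is new

Our only hypothesis on the drift is that, for some $A\ge0$ and $\rho>0$,
$$(b_t(x)-b_t(y))\cdot(x-y)\le A|x-y|-\rho|x-y|^2\qquad\text{for all }t,x,y.\tag{H}$$

For $\alpha\ge0$, put $M_\alpha=e^{\alpha(\alpha+1)/4}$ and $c_\alpha=1/((\alpha+1)M_\alpha)$, and define
$$k_\alpha(t)=\min\Big\{\frac{e^{2\alpha\sqrt t}}{t},\ \frac{2M_\alpha^2c_\alpha}{e^{2c_\alpha t}-1}\Big\},\qquad G_\alpha(t)=t\exp\int_0^t\Big(k_\alpha(s)-\frac1s\Big)ds .$$
The function $k_\alpha$ is continuous and nondecreasing in $\alpha$, and $k_0(t)=2/(e^{2t}-1)$. It equals $1/t+O(t^{-1/2})$ near $0$ and decays exponentially at infinity. This has three consequences.

- We have $G_\alpha'=k_\alpha G_\alpha$, and $G_\alpha(t)\sim t$ as $t\to0$.
- The function $G_\alpha$ increases to a finite limit $\Gamma(\alpha)$. Its derivative is bounded and tends to $0$ exponentially fast.
- The function $\Gamma$ is nondecreasing. Since $G_0(t)=(1-e^{-2t})/2$, dominated convergence gives $\Gamma(\alpha)\to1/2$ as $\alpha\to0$.

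**Theorem 1.** *Assume (H) and $C(m_0)<\infty$. Let $\sigma>0$ be arbitrary and put $\alpha=A/(\sigma\sqrt\rho)$. Then, for all $t>0$,*
$$C(m_t)\le\frac{4\sigma^2}{\rho}\,G_\alpha(\rho t)+G_\alpha'(\rho t)\,C(m_0).$$

For $A=0$ this is exactly the sharp Bakry–Émery bound. I do not claim sharpness for large $\alpha$.

**Proof of Theorem A from Theorem 1.** If $|x-y|\ge2R$, then $|x|\ge R$ or $|y|\ge R$. Hence (1) implies (H) with $A=2R(L+\rho)$. This gives part 1 for every $\sigma>0$, and also
$$\limsup_{t\to\infty}C(m_t)\le4\sigma^2\Gamma(\alpha)/\rho .$$
Since $\rho\sigma_0^2\ge(L+\rho)^2R^2/(2d)$, the condition $\sigma\ge\sigma_0$ implies $\alpha^2\le8d$. So part 2 holds with $C_*=1+4\Gamma(\sqrt{8d})/\rho$. Finally, $\alpha\to0$ as $\sigma\to\infty$, which gives part 3 with $\sigma_0'$ independent of $d$ and $K$. ∎

The proof of Theorem 1 uses none of the five ingredients listed above. Its idea is to prove a *reverse* LSI, which bounds Fisher information by entropy. Fisher information is the time derivative of entropy, so the reverse LSI is a linear differential inequality, and integrating it gives the LSI. The reverse LSI in turn needs only a Lipschitz estimate, which the maximum principle provides.

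Several ideas are borrowed. The two-point maximum principle is the analytic form of reflection coupling; see Andrews–Clutterbuck [AC] and Porretta–Priola [PP]. Concave distance functions like $h$ below are used by Chen–Wang [CW] and Eberle [E]. Under a curvature bound, the Lipschitz estimate for the Gaussian quantile of $P_tf$ is due to Bakry–Ledoux [BL]. For the link between Gaussian shift inequalities and reverse LSIs, see [BCF].

## 2. Proof of Theorem 1

### Reductions

Replacing $X_t$ by $\sqrt\rho\,X_{t/\rho}/\sigma$, we may assume $\sigma=\rho=1$ and $A=\alpha$. By (H), the function $V(x)=\sqrt{1+|x|^2}$ satisfies
$$|\nabla V|\le1,\qquad(\Delta+b_t\cdot\nabla)V\le d+\alpha+|b_t(0)|.\tag{2}$$
In particular, the diffusion does not explode.

We may also assume that $b$ is smooth. Mollification in $(t,x)$ gives drifts $b^n$ that satisfy (H) and converge to $b$ almost everywhere and locally boundedly. Let $\tau$ be the exit time from a ball. By Girsanov's theorem, the relative entropy between the stopped path laws is at most
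$$\tfrac14\,\mathbb E\int_0^{T\wedge\tau}|b^n_s-b_s|^2(X_s)\,ds .$$
This tends to $0$ because $X_s$ has a density for $s>0$. By non-explosion, the path laws on $[0,T]$ converge in total variation, and the LSI passes to the limit.

Let $\mathcal A$ be the class of smooth positive functions that are constant outside a compact set. The bound $C(\mu)\le C$ is equivalent to $\operatorname{Ent}_\mu f\le\frac C4\,\mu(|\nabla f|^2/f)$ for all $f\in\mathcal A$.

Fix $T>0$ and write $Q_t=P_{T-t,T}$, $k=k_\alpha$ and $G=G_\alpha$. For $f\in\mathcal A$, standard parabolic regularity shows that $Q_tf$ is smooth on $[0,T]\times\mathbb R^d$ and solves
$$\partial_tQ_tf=(\Delta+b_{T-t}\cdot\nabla)Q_tf .$$

### Step 1. The maximum principle

Primes denote derivatives in $r$. Theorem 1 uses only the case $\gamma=1$, $p=\varphi=\omega=0$ of the following lemma. The other terms are for Section 3.

**Lemma 2.** *Let $b$ satisfy (H) with $A=\alpha$ and $\rho=1$, and let $p\in\mathbb R$, $\gamma\ge0$. Let $w\in C^{1,2}([0,T]\times\mathbb R^d)$ be a bounded solution of*
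$$\partial_tw=\Delta w+b_t\cdot\nabla w+(p-\gamma w)|\nabla w|^2+\varphi_t,$$
*where $\varphi_t(x)-\varphi_t(y)\le\omega(|x-y|)$. Let $\psi\in C^{1,2}([0,T]\times[0,\infty))$ be nonnegative, with $\psi'$ nonnegative and bounded, and suppose that*
$$\partial_t\psi\ge4\psi''+(\alpha-r)\psi'-\gamma\psi\psi'^2+\omega.\tag{3}$$
*If $w_t(x)-w_t(y)\le\psi(t,|x-y|)$ for all $x,y$ at $t=0$, then this holds for all $t\le T$.*

*Proof.* For $0<\varepsilon<1$ and $\lambda>0$, set
$$Z=w_t(x)-w_t(y)-\psi(t,|x-y|)-\varepsilon\big(V(x)+V(y)+\lambda t\big).$$
This function attains its maximum. Suppose the maximum is positive. At a maximum point we then have $t>0$, $r=|x-y|>0$ and $w(x)-w(y)>\psi$.

With $e=(x-y)/r$, the first-order conditions are
$$\nabla w(x)=\psi'e+\varepsilon\nabla V(x),\qquad\nabla w(y)=\psi'e-\varepsilon\nabla V(y).$$
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_d$. Summing the second derivatives of $Z$ in the directions $(e,-e),(e_2,e_2),\dots,(e_d,e_d)$ gives
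$$\Delta w(x)-\Delta w(y)\le4\psi''+\varepsilon\big(\Delta V(x)+\Delta V(y)\big).$$
Insert these relations in the equation for $w$, and use (H), (2) and (3):
$$0\le\partial_tZ\le4\psi''+(\alpha-r)\psi'-\gamma\big(w(x)-w(y)\big)\psi'^2+\omega-\partial_t\psi+(\kappa-\lambda)\varepsilon\le(\kappa-\lambda)\varepsilon .$$
Here $\kappa$ depends only on $p$, $\gamma$, $\sup|w|$, $\sup\psi'$ and the bound (2) on $[0,T]$. For $\lambda>\kappa$ this is a contradiction, so $Z\le0$. Let $\varepsilon\to0$. ∎

### Step 2. A Lipschitz estimate

Let $\Phi$ be the standard Gaussian distribution function.

**Lemma 3.** *If $f\in\mathcal A$, $f<1$ and $0<t\le T$, then $\Phi^{-1}(Q_tf)$ is $\sqrt{k(t)/2}$-Lipschitz.*

*Proof.* Since $\Phi''(z)=-z\Phi'(z)$, the bounded function $w_t=\Phi^{-1}(Q_tf)$ solves
$$\partial_tw=\Delta w+b_{T-t}\cdot\nabla w-w|\nabla w|^2 .$$

For $\ell>0$, define $h$ by $h(0)=0$ and $h'(r)=\exp(\frac{\alpha\ell}4e^{-r/\ell})$, and put $M=e^{\alpha\ell/4}$. Then $h$ is concave and $1\le h'\le M$, so $h/M\le rh'\le h$. Hence
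$$4h''+(\alpha-r)h'=\big(\alpha(1-e^{-r/\ell})-r\big)h'\le\Big(\frac\alpha\ell-1\Big)rh'\le-ch.\tag{4}$$
The last inequality always holds with $c=-\alpha/\ell$. If $\ell>\alpha$, it also holds with $c=(1-\alpha/\ell)/M$.

Let $a(t)=\sqrt{c/(e^{2ct}-1)}$, read as $1/\sqrt{2t}$ if $c=0$. Then $\dot a=-ca-a^3$ and $a(0+)=\infty$. By (4) and $h'\ge1$, for each $s>0$ the function $\psi=a(t+s)h(r)$ satisfies
$$\partial_t\psi=-cah-a^3h\ge4\psi''+(\alpha-r)\psi'-\psi\psi'^2 .$$
Since $w_0$ is Lipschitz, Lemma 2 applies for all small $s$. Letting $s\to0$ gives
$$2\operatorname{Lip}(w_t)^2\le\frac{2M^2c}{e^{2ct}-1}.$$

Now fix $t$ and make two choices.

- Take $\ell=\alpha+1$ and $c=(1-\alpha/\ell)/M=c_\alpha$. This gives the second term in the definition of $k(t)$.
- Take $\ell=2\sqrt t$ and $c=-\alpha/\ell$. With $z=\alpha\sqrt t$, the bound becomes $\frac{e^{2z}}t\cdot\frac z{e^z-1}\le\frac{e^{2z}}t$, which is the first term. ∎

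### Step 3. The reverse LSI

We use the entropy inequality $\mathbb E[FY]\le\operatorname{Ent}F+\mathbb EF\,\log\mathbb Ee^{Y}$ for $F\ge0$, which follows from Jensen's inequality.

**Lemma 4.** *For $f\in\mathcal A$ and $0<t\le T$,*
$$\frac{|\nabla Q_tf|^2}{Q_tf}\le k(t)\,\big[Q_t(f\log f)-Q_tf\log Q_tf\big].$$

*Proof.* Fix $x$. Let $\xi$ be a standard Gaussian variable, and choose a bounded nondecreasing $F$ such that $F(\xi)$ has the law of $f$ under $Q_t(x,\cdot)$. For $y\in\mathbb R^d$, put $s=\sqrt{k(t)/2}\,|x-y|$.

Apply Lemma 3 to $\chi_n(f)$, where the $\chi_n:\mathbb R\to(0,1)$ are smooth and tend pointwise to $\mathbf 1_{(z,\infty)}$. Since $\{F>z\}$ is a half-line, we obtain
$$Q_t(y,\{f>z\})\le\Phi\Big(\Phi^{-1}\big(Q_t(x,\{f>z\})\big)+s\Big)=\mathbb P\big(F(\xi+s)>z\big).$$
Integration over $z>0$ gives
$$Q_tf(y)\le\mathbb EF(\xi+s)=\mathbb E\big[F(\xi)e^{s\xi-s^2/2}\big],$$
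with equality at $y=x$. Letting $y\to x$, we get
$$|\nabla Q_tf(x)|\le\sqrt{k(t)/2}\;\mathbb E[\xi F(\xi)].$$
For every $\theta$, the entropy inequality gives $\theta\,\mathbb E[\xi F]\le\operatorname{Ent}F+\frac{\theta^2}2\mathbb EF$. Optimizing in $\theta$ yields $\mathbb E[\xi F]^2\le2\,\mathbb EF\cdot\operatorname{Ent}F$, which proves the claim. ∎

### Step 4. Grönwall's lemma

Let $f\in\mathcal A$ and $f_t=Q_tf$, and put
$$D(t)=m_T(f\log f)-m_{T-t}(f_t\log f_t),\qquad J(t)=m_{T-t}\big(|\nabla f_t|^2/f_t\big).$$
The function $f_t$ is bounded above and away from $0$. Its gradient is bounded on $[0,T]\times\mathbb R^d$, by the proof of Lemma 3 with $s>0$ fixed. So $J$ is continuous, and Itô's formula for the martingale $f_{T-u}(X_u)$ gives $D(t)=\int_0^tJ$.

Integrating Lemma 4 against $m_{T-t}$ gives
$$D'=J\le kD .$$
Since $G'=kG$, the ratio $D/G$ is nonincreasing. Its limit at $0$ is $J(0)$. Therefore
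$$D(T)\le G(T)J(0),\qquad J(T)\le k(T)D(T)\le G'(T)J(0).\tag{5}$$
The LSI for $m_0$ applies to $f_T$ by a cut-off, so
$$\operatorname{Ent}_{m_T}f=D(T)+\operatorname{Ent}_{m_0}f_T\le\Big(G(T)+\frac{C(m_0)}4G'(T)\Big)\,m_T\Big(\frac{|\nabla f|^2}f\Big).$$
This proves Theorem 1, and with it Theorem A. ∎

**Remark.** Take $m_0=\delta_x$ and $f=1+\varepsilon g$ in (5), with $g\in C_c^\infty$, and let $\varepsilon\to0$. For smooth $b$ this gives
$$|\nabla P_{0,T}g|^2\le G'(T)\,P_{0,T}|\nabla g|^2 .$$
This is the dual form [K] of exponential $W_2$-contraction. Thus the estimate from which the original proof starts is here a by-product, at every temperature.

## 3. The perturbation theorem

The other general result of [MRW], their Theorem 1.4, has different hypotheses. Its proof follows [C, MW] and uses stochastic control, reflection coupling and comparison of viscosity solutions. Lemma 2 replaces all three.

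Let $b_t=b^0+b^1_t$, where both fields are $C^1$ with bounded derivatives. Let $\mu_0$ be a positive $C^2$ invariant probability density for $\sigma^2\Delta+b^0\cdot\nabla$, with $C_0=C(\mu_0)<\infty$. Put
$$\tilde b_t=2\sigma^2\nabla\log\mu_0-b_t,\qquad\varphi_t=-\nabla\cdot b^1_t-b^1_t\cdot\nabla\log\mu_0,\qquad u_t=\log\frac{m_t}{\mu_0}.$$
Then $\sigma^2\Delta+\tilde b_t\cdot\nabla+\varphi_t$ is the adjoint of $\sigma^2\Delta+b_t\cdot\nabla$ in $L^2(\mu_0)$. This is the property used in [MRW], where the formulas are written for $\sigma=1$ and the last sign in $\varphi_t$ is misprinted.

**Theorem B.** *Suppose that $\tilde b$ satisfies (H), and that for all $t,x,y$,*
$$|\varphi_t(x)-\varphi_t(y)|\le\delta(1+|x-y|),\qquad|u_0(x)-u_0(y)|\le\beta(1+|x-y|).$$
*Then $\sup_tC(m_t)<\infty$, and $\limsup_tC(m_t)$ is bounded in terms of $A,\rho,\sigma,\delta$ alone. Moreover, for every $\varepsilon>0$ there is $\delta_0(A,\rho,\sigma,\varepsilon)>0$ such that $\delta\le\delta_0$ implies $C(m_t)\le C_0+\varepsilon$ for all large $t$.*

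The hypotheses of [MRW, Theorem 1.4] give these with $A=(L+\rho)R$ and $\delta=2M^\varphi+L^\varphi$.

As in [MRW], the argument ends with a perturbation result of Aida–Shigekawa type [AS]. The last assertion needs a version whose constant tends to the unperturbed one, so we prove that version, using a ground-state substitution in the spirit of Rosen [R]. We use two textbook facts [BGL, Chapter 5].

- *Holley–Stroock.* Multiplying a measure by $e^u$ and normalizing multiplies its LSI constant by at most $e^{\sup u-\inf u}$.
- *Herbst.* If $v$ is $\lambda$-Lipschitz and $\mu(v)=0$, then $\mu(e^{sv})\le e^{C(\mu)\lambda^2s^2/4}$ for all $s$.

**Lemma 5.** *For each $\varepsilon>0$ there is a nondecreasing function $N_\varepsilon:[0,\infty)\to[0,\infty)$, vanishing near $0$, with the following property. If $\mu$ has a density, $C(\mu)\le C$, and $|u(x)-u(y)|\le\beta+\lambda|x-y|$, then*
$$C\big(e^u\mu/\mu(e^u)\big)\le(1+\varepsilon)\,C\exp\big(\beta+2N_\varepsilon(\lambda\sqrt C)\big).$$

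*Proof.* By scaling, assume $C=1$. The function $v(x)=\inf_y\{u(y)+\lambda|x-y|\}$ is $\lambda$-Lipschitz, and $0\le u-v\le\beta$. Subtracting a constant from both, assume $\mu(v)=0$.

Fix a small $\eta>0$, and let $w$ be $v$ minus its truncation to $[-N,N]$. Both $w$ and $\nabla w$ vanish almost everywhere on $\{|v|\le N\}$. So Herbst's bound gives
$$\mu\big(e^{(|w|+|\nabla w|^2)/\eta^2}\big)\le e\tag{6}$$
for some $N=N(\eta,\lambda)$, which can be taken nondecreasing in $\lambda$ and zero for small $\lambda$. By Holley–Stroock, it suffices to prove that $\nu=e^w\mu$, once normalized, has LSI constant at most $1+O(\eta)$.

Let $f\ge0$ be Lipschitz and compactly supported, with $\mu(f)>0$. Put $g=(f-1)e^{w/2}$. After multiplying $f$ by a positive constant, we may assume $\mu((1+g)^2)=1$. Such a constant exists by continuity, since the multiplier $0$ gives
$$\mu\big((1-e^{w/2})^2\big)\le\mu(e^{|w|})-1\le e^{\eta^2}-1<1 .$$

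Let $\theta(z)=z^2\log z^2-z^2+1$, and put $S=\nu(\theta(f))$ and $\mathcal E=\mu(|\nabla g|^2)$. Then
$$S\ge\nu(1)\operatorname{Ent}_{\nu/\nu(1)}(f^2).$$
Also $S\ge\mu(g^2)$, because $\theta(z)\ge(z-1)^2$ for $z\ge0$. Hence the entropy inequality, (6) and the LSI for $\mu$ give
$$\mu\big((|w|+|\nabla w|^2)g^2\big)\le\eta^2(\mathcal E+S).\tag{7}$$

The function $j(z)=\theta(1+z)/z^2$ is $C^1$ on $\mathbb R$, and $zj'(z)\to2$ as $|z|\to\infty$. Thus $|j(z)-j(ze^{w/2})|\le\kappa|w|$ for a universal constant $\kappa$. Consequently
$$e^w\theta(f)=g^2j(f-1)\le\theta(1+g)+\kappa|w|g^2 .$$
We have $\mu(\theta(1+g))=\operatorname{Ent}_\mu((1+g)^2)\le\mathcal E$ and $\nabla g=e^{w/2}\nabla f+\frac12g\nabla w$. With (7), these give
$$S\le\mathcal E+\kappa\eta^2(\mathcal E+S),\qquad\sqrt{\mathcal E}\le\sqrt{\nu(|\nabla f|^2)}+\frac\eta2\sqrt{\mathcal E+S}.$$
Therefore $S\le(1+O(\eta))\,\nu(|\nabla f|^2)$, as required. ∎

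**Proof of Theorem B.** Rescale so that $\sigma=\rho=1$ and $A=\alpha$. By the adjoint relation, $m_t/\mu_0$ is given by the Feynman–Kac formula
$$e^{u_t(x)}=\mathbb E\exp\Big(u_0(Y_t)+\int_0^t\varphi_{t-s}(Y_s)\,ds\Big),\qquad dY_s=\tilde b_{t-s}(Y_s)\,ds+\sqrt2\,dB_s,\quad Y_0=x.\tag{8}$$
To see this, apply the duality to the processes killed outside a ball, and let the ball grow.

With $M=M_{\alpha+1}$ and $c=c_{\alpha+1}\le1$, we claim that
$$|u_t(x)-u_t(y)|\le\beta e^{-ct}+M\big(\delta/c+\beta e^{-ct}\big)|x-y|.\tag{9}$$

First truncate and mollify $u_0$ and $\varphi$ in (8), and mollify $\tilde b$. This preserves (H) and the bounds involving $\delta$ and $\beta$. The expectations in (8) converge: the path laws converge as in Section 2, and (2) bounds all exponential moments of $\sup_{s\le t}V(Y_s)$ uniformly. So we may assume that $u$ is a bounded smooth solution of
$$\partial_tu=\Delta u+\tilde b_t\cdot\nabla u+|\nabla u|^2+\varphi_t .$$

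Take $h$ from (4), with $\alpha+1$ in place of $\alpha$ and $\ell=\alpha+2$. Since $h'\ge1$,
$$4h''+(\alpha-r)h'\le-1-ch\le-c(1+h).$$
Hence $\psi=(\delta/c)h+\beta e^{-ct}(1+h)$ satisfies (3) with $\gamma=0$ and $\omega=\delta(1+r)$. Lemma 2 with $p=1$ proves (9).

Put $\lambda=M\delta/c$. By (9) and Lemma 5, $\sup_tC(m_t)<\infty$, and for all $\varepsilon>0$ and $\lambda'>\lambda$,
$$\limsup_{t\to\infty}C(m_t)\le(1+\varepsilon)\,C_0\exp\big(2N_\varepsilon(\lambda'\sqrt{C_0})\big).$$
This proves the theorem with constants that may also depend on an upper bound for $C_0$. To remove that dependence, we show that $C_0\le4\Gamma(\alpha+4\lambda)$.

Freeze the drift at its value $b=b_0$ at time zero, and start the process from $\mu_0$. Then $\beta=0$, so $u_t$ is $\lambda$-Lipschitz, and $\sup_tC(m_t)<\infty$ as above. The time-reversal theorem [HP] states that, if $b$ is Lipschitz and $m\in L^2([0,T];H^1_{\rm loc})$, then $(X_{T-s})_s$ is a diffusion with the same noise and with drift
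$$2\nabla\log m_{T-s}-b=\tilde b_0+2\nabla u_{T-s}.$$
This drift satisfies (H) with $A=\alpha+4\lambda$. The reversed process starts with law $m_T$ and ends with law $\mu_0$, so Theorem 1 gives
$$C_0\le4\Gamma(\alpha+4\lambda)+G'_{\alpha+4\lambda}(T)\,C(m_T).$$
Let $T\to\infty$. ∎
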